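# The sharp Hölder classification of linear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best Hölder exponents of an orbit equivalence, and of its inverse, between two arbitrary linear flows on $\mathbb R^d$. The two main theorems of Berger and Wynne [2] are the extreme cases of this result, and the hyperbolic case proves their conjecture. We also classify linear flows up to conjugacy with any prescribed pair of exponents below 1. At the critical exponents, the answer depends on the dimensions of $\ker N$ and $\ker N^2$ for the nilpotent parts $N$. The same criterion governs orbit equivalence for two large classes of flows. An example in $\mathbb R^3$ shows that it does not do so in general.

## 1. Introduction and results

Let $\Phi_t=e^{tA}$ and $\Psi_t=e^{tB}$ be flows on $\mathbb R^d$. An *equivalence* is a homeomorphism $h$ of $\mathbb R^d$ with $h(0)=0$ that maps each $\Phi$-orbit onto a $\Psi$-orbit. It is a *flow equivalence* if $h\Phi_t=\Psi_{\alpha t}h$ for a constant $\alpha\ne0$, and a *conjugacy* if $\alpha=1$. It is *$(\beta,\gamma)$-Hölder* if, near $0$, $h$ is $\beta$-Hölder and $h^{-1}$ is $\gamma$-Hölder.

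As in [2], write $\Phi\overset{\beta^-}{\sim}\Psi$ if some equivalence is $(\theta,\theta)$-Hölder for all $\theta<\beta$. Write $\Phi\overset{\beta^+}{\sim}\Psi$ if some equivalence is $(\theta,\theta)$-Hölder for some $\theta>\beta$. The symbol $\simeq$ is used in the same way for flow equivalences.

Let $\lambda_1\le\dots\le\lambda_d$ and $\mu_1\le\dots\le\mu_d$ be the real parts of the eigenvalues of $A$ and $B$. By a *Lyapunov space* we mean the sum of the real generalized eigenspaces with one given real part. It is *semisimple* if the nilpotent part of the generator vanishes on it. Let $A_0,B_0$ be the restrictions of $A,B$ to their Lyapunov spaces with real part $0$.

### Known results

The topological classification is due to Kuiper [4] and Ladis [5]; see [1]. Kawan and Stender [3] classified linear flows up to Lipschitz conjugacy, and a classification up to Lipschitz equivalence is announced in [2]. Examples of Hölder conjugacies appear in [6].

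To my knowledge, the best results for exponents below 1 are those of Berger and Wynne [2]:

* $\overset{0^+}{\sim}$ and $\overset{1^-}{\sim}$ are characterized for all linear flows (Theorems 1.1 and 1.2).
* For $0<\beta<1$, the relations $\overset{\beta^\pm}{\sim}$ are characterized when the flows are stable or unstable (Corollary 4.9). The criterion uses a "Lyapunov cross ratio" $\rho$.
* For other flows there is a sufficient condition (Corollary 4.11 and Lemma 6.2). At the end of their Section 4, they conjecture that Corollary 4.9 extends to hyperbolic flows.
* Remark 4.10 points out, with examples, that Jordan blocks matter at the critical exponent. No criterion is given.

### New results

Fix $0<\beta,\gamma\le1$, and consider the following condition on the pair $(A,B)$.

**(E)** $A_0$ and $B_0$ are similar. For every $j$, the numbers $\lambda_j,\mu_j$ have the same sign, and
$$\beta|\lambda_j|\le|\mu_j|\le|\lambda_j|/\gamma .$$

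**Theorem 1.** Let $\Phi,\Psi$ be arbitrary linear flows.

(a) If there is a $(\beta,\gamma)$-Hölder equivalence, then $(A,\alpha B)$ satisfies (E) for some $\alpha\neq0$.

(b) If $(A,\alpha B)$ satisfies (E) for some $\alpha\ne0$, then there is a flow equivalence that is $(\beta',\gamma')$-Hölder for all $\beta'<\beta$ and $\gamma'<\gamma$.

Part (b) is essentially [2, Lemma 6.2]. The new assertion is (a).

The best exponent can be written down explicitly. Suppose that $\lambda_j,\mu_j$ have the same sign for all $j$, and that $A_0$ is similar to $\alpha_0B_0$ for some $\alpha_0>0$. Let $R_{\min},R_{\max}$ be the extreme values of $\lambda_j/\mu_j$ over the indices with $\lambda_j\ne0$. For $\alpha>0$, the inequalities in (E) for $(A,\alpha B)$ read
$$\beta R_{\max}\le\alpha\le R_{\min}/\gamma. \tag{1}$$
Put
$$
e(A,B)=\begin{cases}\sqrt{R_{\min}/R_{\max}}&\text{if $A_0$ is nilpotent or absent},\\ \min\{R_{\min}/\alpha_0,\ \alpha_0/R_{\max}\}&\text{otherwise.}\end{cases}
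$$
In the first case every $\alpha_0>0$ is admissible, and in the second $\alpha_0$ is unique. If all $\lambda_j$ vanish, read the formula as $e(A,B)=1$. If the supposition above fails, put $e(A,B)=0$. Theorem 1 immediately gives the following.

**Corollary.** Let $\beta^*=\max\{e(A,B),e(A,-B)\}$. For all linear flows,
$$\Phi\overset{\beta^-}{\sim}\Psi\iff\Phi\overset{\beta^-}{\simeq}\Psi\iff\beta\le\beta^*\qquad(0<\beta\le1),$$
$$\Phi\overset{\beta^+}{\sim}\Psi\iff\Phi\overset{\beta^+}{\simeq}\Psi\iff\beta<\beta^*\qquad(0\le\beta<1).$$

The cases $0^+$ and $1^-$ are the main theorems of [2]. For hyperbolic flows, $(\beta^*)^2=\max\{\rho,0\}$ by the definition of $\rho$, so the conjecture of [2] is true.

We next ask whether the critical exponents are attained. Let $\beta,\gamma<1$, and define the disjoint sets of *critical indices*
$$\mathcal C^+=\{j:\mu_j=\beta\lambda_j\ne0\},\qquad \mathcal C^-=\{j:\lambda_j=\gamma\mu_j\ne0\}.$$
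Each Lyapunov space $V$ of $A$ or $B$ occupies $\dim V$ consecutive indices. Let $r^\pm(V)$ be the number of these that lie in $\mathcal C^\pm$.

**(J)** For every Lyapunov space $V$ of $A$ or $B$, with nilpotent part $N:V\to V$,
$$\max\{r^+(V),r^-(V)\}\le\dim\ker N,\qquad r^+(V)+r^-(V)\le\dim\ker N^2 .$$

Call the largest negative and the smallest positive of the $\lambda_j$ *leading*, and likewise for the $\mu_j$. The following condition holds, for example, if the leading Lyapunov spaces of both flows are one-dimensional.

**(L)** Whenever $\lambda_j$ or $\mu_j$ is leading, the Lyapunov spaces of $A$ at $\lambda_j$ and of $B$ at $\mu_j$ are both semisimple.

**Theorem 2.** Let $0<\beta,\gamma<1$, and let $\Phi,\Psi$ be arbitrary linear flows.

(a) There is a $(\beta,\gamma)$-Hölder conjugacy if and only if $(A,B)$ satisfies (E) and (J).

(b) Suppose that $A$ has a nonzero imaginary eigenvalue, or that (L) holds. Then there is a $(\beta,\gamma)$-Hölder equivalence preserving the direction of time if and only if $(A,\alpha B)$ satisfies (E) and (J) for some $\alpha>0$.

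Other equivalences are handled by replacing $B$ with $-B$; see Lemma 1. The extra hypothesis in (b) cannot be dropped.

**Theorem 3.** For all sufficiently small $\beta>0$, the flows generated by
$$A=\begin{pmatrix}-1&1&0\\0&-1&1\\0&0&-1\end{pmatrix},\qquad B=-\operatorname{diag}(1/\beta,\,1/\beta,\,\beta)$$
admit a $(\beta,\beta)$-Hölder equivalence, but no $(\beta,\beta)$-Hölder flow equivalence.

By contrast, equivalence implies flow equivalence in each of the four classifications in [2].

For $\beta,\gamma<1$, the existence of a $(\beta,\gamma)$-Hölder equivalence remains undecided here only in the following situation: $A_0$ is nilpotent or absent, $\beta\gamma=R_{\min}/R_{\max}$, (L) fails, and (J) fails for the unique $\alpha$ in (1).

## 2. Preliminaries

We use *invariance of dimension*: a nonempty open subset of $\mathbb R^m$ admits no continuous injection into $\mathbb R^n$ if $m>n$. We also use the topological classification.

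**Theorem 0** ([1, Theorem 1.1]). Suppose that $h$ is a homeomorphism and $h(\Phi_tx)=\Psi_{\tau_x(t)}h(x)$ for all $t,x$, with every $\tau_x$ strictly increasing. Then the stable dimensions of the two flows agree, their unstable dimensions agree, and $A_0$ is similar to $\alpha_0B_0$ for some $\alpha_0>0$.

We say that $h$ *preserves* the direction of time if all $\tau_x$ can be chosen to be increasing homeomorphisms of $\mathbb R$. It *reverses* the direction of time if they can all be chosen to be decreasing homeomorphisms.

**Lemma 1.** An equivalence preserves or reverses the direction of time, unless $A$ is similar to a nonzero multiple of $B$.

*Proof.* An orbit meets a flow box in countably many segments, so a connected subset of this intersection lies in one segment. Near any $x\notin\ker A$, therefore, $h$ has the form $(t,\xi)\mapsto(h_1(t,\xi),h_2(\xi))$ in flow box coordinates. The function $h_1$ is continuous and strictly monotone in $t$.

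Patching along orbits gives continuous, strictly monotone functions $\tau_x$. They are onto, since the same argument applies to $h^{-1}$. Their direction of monotonicity is locally constant on $\mathbb R^d\setminus\ker A$, which is connected or empty unless $A$ has rank one.

If $A$ has rank one, so does $B$, because $h(\ker A)=\ker B$. Up to similarity and scaling there are two matrices of rank one. Only the nilpotent one has all orbits closed as subsets of $\mathbb R^d$. Hence $A$ is similar to a multiple of $B$. ∎

In the exceptional case Theorem 1(a) is trivial. In the necessity proofs we may thus replace $B$ by $-B$ if needed and assume that $h$ preserves the direction of time. Then Theorem 0 applies. Also, $h$ maps the stable space $E$ of $\Phi$ onto the stable space $E'$ of $\Psi$, and likewise for the unstable spaces. Fix an open set $\mathcal O\ni0$ such that $h$ is $\beta$-Hölder on $\mathcal O$ and $h^{-1}$ is $\gamma$-Hölder on $h(\mathcal O)$.

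**Notation on the stable spaces.** Let $0<a_1\le\dots\le a_k$ and $0<b_1\le\dots\le b_k$ be the absolute values of the negative $\lambda_j$ and $\mu_j$. Let $V_a\subset E$ and $W_b\subset E'$ be the Lyapunov spaces with real parts $-a$ and $-b$; they may be zero. Write $V_{\ge a}$, $V_{>a}$, $W_{\ge b}$, $W_{>b}$ for the corresponding sums. Let $P_b$ be the spectral projection of $\mathbb R^d$ onto $W_b$.

If $N$ is the nilpotent part on $V_a$, then
$$|\Phi_tv|\asymp e^{-at}|e^{tN}v|\qquad(v\in V_a,\ t\in\mathbb R), \tag{2}$$
and similarly on $W_b$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constant factors.

Each statement below also applies after *swapping*, which replaces $(h,A,B,\beta,\gamma)$ by $(h^{-1},B,A,\gamma,\beta)$. It also applies after *reversing time*, which replaces $(A,B)$ by $(-A,-B)$.

## 3. Sufficiency

We use the logarithmic maps of [2, Lemmas 4.1–4.3], keeping track of the coordinates in which they are Lipschitz.

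Write a real Jordan block with eigenvalue $\lambda+i\omega$, $\lambda\ne0$, as $(\lambda+i\omega)I+N$ on $\mathbb R^m$ (if $\omega=0$) or on $\mathbb C^m$. Here $Ne_1=0$ and $Ne_j=e_{j-1}$. Define
$$\Theta(\xi)=\sum_{j=1}^m\xi_j|\xi_j|^{i\omega/\lambda}\exp\!\big(\lambda^{-1}\log|\xi_j|\,N\big)e_j ,$$
where terms with $\xi_j=0$ vanish. Then $\Theta(e^{\lambda t}\xi)=\Phi_t\Theta(\xi)$.

The substitution $\eta_j=\xi_j|\xi_j|^{i\omega/\lambda}$ is bi-Lipschitz, and
$$\Theta(\xi)_j=\eta_j+\sum_{l=1}^{m-j}\frac{\eta_{j+l}(\log|\eta_{j+l}|)^l}{l!\,\lambda^l}.$$
This triangular system shows that $\Theta$ is a homeomorphism, and that $\Theta^{\pm1}$ are locally $\theta$-Hölder for every $\theta<1$.

Call the real coordinates of $\xi_m$ *top* and those of $\xi_1$ *bottom*. The top coordinates of $\Theta^{-1}$ are Lipschitz functions. The map $\Theta$ is Lipschitz in each bottom coordinate, uniformly in the other coordinates.

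Taking products over the blocks gives maps $\Theta_A,\Theta_B$ for the hyperbolic parts. Assume (E), and put
$$h=\Theta_B\circ R\circ\Theta_A^{-1},\qquad R(\xi)_j=\operatorname{sgn}(\xi_j)|\xi_j|^{\mu_j/\lambda_j}.$$
Extend $h$ to the central part by a linear map intertwining $A_0$ and $B_0$. This is a conjugacy.

Estimate its increments by changing one argument of $\Theta_B$ at a time. The contribution of coordinate $j$ is Hölder with every exponent below $\min\{1,\mu_j/\lambda_j\}$. That exponent is attained if coordinate $j$ is top for $A$ and bottom for $B$. The symmetric statements hold for $h^{-1}$. Applied to $(A,\alpha B)$, this proves Theorem 1(b).

A Lyapunov space has $\dim\ker N$ top coordinates and equally many bottom coordinates. The union of these two sets has $\dim\ker N^2$ elements. So (J) allows us to choose disjoint sets of $r^+$ top and $r^-$ bottom coordinates, or the other way round.

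Number the coordinates within each Lyapunov space so that indices in $\mathcal C^+$ are top for $A$ and bottom for $B$, while indices in $\mathcal C^-$ are top for $B$ and bottom for $A$. If $\beta<1$, then $\min\{1,\mu_j/\lambda_j\}>\beta$ for $j\notin\mathcal C^+$. Thus $h$ is $\beta$-Hölder, and likewise $h^{-1}$ is $\gamma$-Hölder. This proves both "if" statements in Theorem 2.

## 4. Conjugacies and periodic orbits

The first conclusion of the next lemma is standard for conjugacies; compare [7]. The other conclusions are what detect Jordan blocks.

**Lemma 2.** Let $a>0$ and $b=\beta a$, and let $N,M$ be the nilpotent parts on $V_a,W_b$. Let $f:V_{\ge a}\to E'$ be continuous, with $f(0)=0$. Let $T_n,S_n\to\infty$, with $S_n/T_n\to1$ and $S_n-T_n$ bounded above. Suppose that
$$|\Psi_{S_n}P_c(f(w_n)-f(w_n'))|\le C|\Phi_{T_n}(w_n-w_n')|^\beta+o(e^{-cS_n}) \tag{3}$$
for all $0<c\le b$ and all sequences $w_n,w'_n\in V_{\ge a}$ of polynomial growth in $T_n$. The constant $C$ may depend on the sequences.

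Then $f(V_{\ge a})\subset W_{\ge b}$. If $\beta<1$, then moreover
$$f(V_{\ge a})\subset W_{>b}+\ker M,\qquad f(V_{>a}+NV_a)\subset W_{>b}. \tag{4}$$
If $\beta<1$ and $S_n-T_n\to-\infty$, then $f(V_{\ge a})\subset W_{>b}$.

*Proof.* For $c<b$, the constant sequences $w,0$ give $|\Psi_{S_n}P_cf(w)|=o(e^{-cS_n})$. By (2), $P_cf(w)=0$. This is the first conclusion.

Now let $\beta<1$. Put $\varphi=P_bf$, and let $\pi$ be the spectral projection onto $V_a$. By (2) and (3),
$$|e^{S_nM}(\varphi(w_n)-\varphi(w_n'))|\le Ce^{b(S_n-T_n)}|e^{T_nN}\pi(w_n-w_n')|^\beta+o(1). \tag{5}$$
In particular $\varphi=\varphi\circ\pi$.

Let $U_j=N(\ker N^j)$, so that $U_0=0$. Assume that $\varphi$ vanishes on $U_j$, and take $v\in\ker N^{j+1}$. The space $U_j$ is $N$-invariant and contains $N^2v$. Hence there are $u_n,u_n'\in U_j$ of polynomial growth with
$$e^{T_nN}(v-u_n)=v+T_nNv,\qquad e^{T_nN}(Nv-v/T_n-u_n')=-v/T_n .$$
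The first identity and (5) give $|e^{S_nM}\varphi(v)|=O(T_n^\beta)=o(S_n)$. Since $e^{sM}\varphi(v)$ is a polynomial in $s$, it follows that $M\varphi(v)=0$.

This holds for every vector in $\ker N^{j+1}$, including $Nv-v/T_n$. The second identity and (5) therefore give $\varphi(Nv-v/T_n)\to0$, so $\varphi(Nv)=0$. Thus $\varphi$ vanishes on $U_{j+1}$, and induction proves (4).

Finally, compare $v\in V_a$ with $v-e^{-T_nN}v\in NV_a$ in (5). This gives $|\varphi(v)|\le Ce^{b(S_n-T_n)}|v|^\beta+o(1)$, which proves the last assertion. ∎

Suppose that $\beta a_i\le b_i\le a_i/\gamma$ for all $i$. Fix $a$, and put $b=\beta a$, $b'=a/\gamma$ and $r^\pm=r^\pm(V_a)$. The indices with $a_i\ge a$ and $b_i\le b$ are exactly those with $(a_i,b_i)=(a,b)$. This and the symmetric observation show that
$$r^+=\dim V_{\ge a}-\dim W_{>b}\ \text{ if }r^+>0,\qquad r^-=\dim W_{\ge b'}-\dim V_{>a}\ \text{ if }r^->0. \tag{6}$$

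**Lemma 3.** In this situation, let $\beta,\gamma<1$, and let $g:\Sigma\to\Sigma'$ be a homeomorphism between nonempty subsets of $E$ and $E'$. Assume the following.

(i) If $r^+>0$, then for all $x\in\Sigma$ we have $x+V_{\ge a}\subset\Sigma$ and $g(x+V_{>a}+NV_a)\subset g(x)+W_{>b}$.

(ii) If $r^->0$, then for all $y\in\Sigma'$ we have $y+W_{\ge b'}\subset\Sigma'$ and $g^{-1}(y+W_{\ge b'})\subset g^{-1}(y)+V_{>a}+\ker N$.

Then $V_a$ satisfies the inequalities in (J).

*Proof.* Invariance of dimension and (6) give $r^\pm\le\dim\ker N$. This suffices unless both $r^\pm$ are positive.

In that case, let $U$ be a complement of $NV_a\cap\ker N$ in $NV_a$, so that $\dim U=\operatorname{rank}N^2$. Fix $x\in\Sigma$. By (i), $u\mapsto g(x+u)-g(x)$ induces a continuous map $U\to W_{>b}/W_{\ge b'}$. By (ii), this map is injective. Hence, by (6),
$$\operatorname{rank}N^2\le\dim W_{>b}-\dim W_{\ge b'}=\dim V_a-r^+-r^-.\qquad∎$$

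**Lemma 4.** Let $g:E\to E'$ be a $(\beta,\gamma)$-Hölder homeomorphism with $g\Phi_T=\Psi_Tg$ for some $T>0$. Then $\beta a_i\le b_i\le a_i/\gamma$ for all $i$. If $\beta,\gamma<1$, then all stable Lyapunov spaces satisfy (J).

*Proof.* For any $x\in E$, the map $f(w)=g(x+w)-g(x)$ satisfies (3) with $T_n=S_n=nT$. Indeed, $\Phi_{nT}(x+w_n)\to0$ for sequences of polynomial growth, so the Hölder estimate applies.

By Lemma 2, $V_{\ge a_i}$ injects continuously into $W_{\ge\beta a_i}$. The latter space thus has dimension at least $k-i+1$, so $b_i\ge\beta a_i$. Swapping gives the other inequality. Finally, (4) for $g$ and $g^{-1}$ supplies the hypotheses of Lemma 3 and of its swapped version. ∎

If $A_0$ is not nilpotent, the shortest period of a nonconstant periodic $\Phi$-orbit is $2\pi$ divided by the spectral radius of $A_0$. It occurs arbitrarily close to $0$. Hence the shortest periods $T_{\min}$ of $\Phi$ and $S_{\min}$ of $\Psi$ satisfy
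$$S_{\min}=\alpha_0T_{\min}. \tag{7}$$

**Necessity in Theorem 2(a).** Apply Lemma 4 on the stable spaces and, after reversing time, on the unstable spaces. If $A_0$ is nilpotent, Theorem 0 shows that it is similar to $B_0$. Otherwise (7) gives $\alpha_0=1$, since a conjugacy preserves periods. ∎

**Necessity in Theorems 1 and 2(b) when $A_0$ is not nilpotent.** As in [2, Lemma 6.5], we use Poincaré maps. Let $p\in\mathcal O$ lie on a nonconstant periodic orbit $\Gamma$, and let $T,S$ be the minimal periods of $p,h(p)$.

The points whose forward orbits tend to $\Gamma$ form the manifold $\Gamma+E$. Indeed, a bounded forward orbit has no unstable component, and its central component lies in a subspace on which the flow is isometric for a suitable norm. Thus $h(\Gamma+E)=h(\Gamma)+E'$.

The map $(t,w)\mapsto\Phi_t(p+w)$ is a smooth universal covering $\mathbb R\times E\to\Gamma+E$. Its deck group is generated by $(t,w)\mapsto(t-T,\Phi_Tw)$. Use the analogous covering for $\Psi$, and lift $h$ to a homeomorphism fixing $(0,0)$.

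The lift maps each line $\mathbb R\times\{w\}$ onto such a line. Its second component is therefore a homeomorphism $g:E\to E'$ depending only on $w$. This $g$ is $(\beta,\gamma)$-Hölder, because the coverings are local diffeomorphisms. Since $h$ preserves the orientation of $\Gamma$, the lift intertwines the two deck generators. Hence $g\Phi_T=\Psi_Sg$.

Apply Lemma 4 with $(S/T)B$ in place of $B$, and repeat the argument in reversed time. We find that $\alpha=S/T$ satisfies (1), and that $(A,\alpha B)$ satisfies (J) if $\beta,\gamma<1$.

The set of $\alpha$ with these properties is an interval, because there are no critical indices in the interior of (1). By (7), choosing $p$ with $T=T_{\min}$ gives $S/T\ge\alpha_0$, and choosing $p$ with $S=S_{\min}$ gives $S/T\le\alpha_0$. So $\alpha_0$ belongs to this interval. ∎

## 5. Completion of Theorem 1

The remaining case is treated by comparing the times that an orbit and its image take to pass the origin. Suppose $E\ne0$, and put
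$$\Omega=\{x\in E:\ x\notin V_{>a_1},\ h(x)\notin W_{>b_1}\}.$$
This set is invariant, open and dense in $E$. The corresponding set for $h^{-1}$ is $h(\Omega)$.

A *passage at $x\in\Omega$* is a sequence $(p_n,T_n,S_n)$ in $\mathbb R^d\times\mathbb R^2$ such that $\Phi_{T_n}p_n$ converges to a point of $\mathcal O$ and
$$p_n\to x,\qquad T_n,S_n\to\infty,\qquad h(\Phi_{T_n}p_n)=\Psi_{S_n}h(p_n).$$

**Lemma 5.** Fix a passage at $x$ and an index $i$. Let $Q=\sum_{0<c\le b_i}P_c$.

(a) Suppose that $w\in E$, $Qh(x+w)\ne0$ and $\|\Psi_{-S_n}Q\|\,|\Phi_{T_n}w|^\beta\to0$. Then $Qh(x+w)$ and $Qh(x)$ lie on the same $\Psi$-orbit.

(b) We have $\liminf S_n/T_n\ge\beta a_i/b_i$. If $V_{a_i}$ and $W_{b_i}$ are semisimple, then $b_iS_n-\beta a_iT_n$ is bounded below.

*Proof.* (a) Choose real numbers $\sigma_n$ with
$$h(\Phi_{T_n}(p_n+w))=\Psi_{S_n+\sigma_n}h(p_n+w).$$
For large $n$, this point is within $C|\Phi_{T_n}w|^\beta$ of $\Psi_{S_n}h(p_n)$. Applying $\Psi_{-S_n}Q$ gives
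$$\Psi_{\sigma_n}Qh(p_n+w)-Qh(p_n)\to0.$$
Both $Qh(p_n+w)$ and $Qh(p_n)$ converge to nonzero stable vectors. Hence $\sigma_n$ is bounded, and a convergent subsequence proves (a).

(b) Put $F=V_{\ge a_i}$. We claim that
$$\liminf_n\|\Psi_{-S_n}Q\|\,\|\Phi_{T_n}|_F\|^\beta>0.$$
Both assertions follow from this claim and (2). If the claim fails, then along a subsequence (a) applies to every $w\in F$ with $Qh(x+w)\ne0$.

If $F=E$, take $w=h^{-1}(-h(x))-x$. Then $Qh(x)$ and $-Qh(x)$ lie on one orbit. That orbit is periodic, which is impossible in $E'\setminus\{0\}$.

If $F\ne E$, then $x\notin F$, so $(t,w)\mapsto h(\Phi_t(x+w))$ is injective on $\mathbb R\times F$. By (a), it maps a neighbourhood of $(0,0)$ into $\Psi_{\mathbb R}Qh(x)+W_{>b_i}$. This set is homeomorphic to $\mathbb R\times W_{>b_i}$. But
$$\dim F\ge k-i+1>\dim W_{>b_i},$$
contradicting invariance of dimension. ∎

**Proof of Theorem 1(a) when $A_0$ is nilpotent or absent.** Now $A_0$ is similar to $\alpha B_0$ for every $\alpha>0$, so it suffices to find $\alpha$ satisfying (1). We may assume that some $\lambda_j$ is nonzero.

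Choose $x\in\Omega\cap\mathcal O$. Choose $y\in\mathcal O$ in the corresponding subset of the unstable space. If one of the two spaces is trivial, take its point to be $0$. Put
$$p_n=x+\Phi_{-n}y,\qquad q_n=\Phi_np_n=\Phi_nx+y,$$
and choose $S_n$ with $h(q_n)=\Psi_{S_n}h(p_n)$.

If $x\ne0$, the stable component of $h(p_n)$ tends to $h(x)\ne0$, while that of $h(q_n)$ tends to $0$. Hence $S_n\to+\infty$. If $x=0$, the unstable components give the same conclusion. We obtain the following passages, omitting those based at $0$:
$$
\begin{array}{ll}
(p_n,n,S_n)\text{ at }x\text{ for }(h,A,B),& (h(p_n),S_n,n)\text{ at }h(x)\text{ for }(h^{-1},B,A),\\
(q_n,n,S_n)\text{ at }y\text{ for }(h,-A,-B),& (h(q_n),S_n,n)\text{ at }h(y)\text{ for }(h^{-1},-B,-A).
\end{array}\tag{8}
$$
Lemma 5(b), applied to these passages, gives
$$\beta R_{\max}\le\liminf S_n/n\le\limsup S_n/n\le R_{\min}/\gamma. \tag{9}$$
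Thus (1) has a solution. This completes the proof of Theorem 1. ∎

## 6. Completion of Theorem 2(b)

It remains to treat the case in which $A_0$ is nilpotent or absent and (L) holds. If the interval (1) has an interior point, then (J) is trivially satisfied there. Otherwise, rescale $B$ so that the interval is $\{1\}$.

Then $(A,B)$ satisfies (E), and both $\mathcal C^+$ and $\mathcal C^-$ are nonempty. By (9) and Hölder continuity, each passage in (8), written as $(p_n,T_n,S_n)$ at $x$, satisfies
$$S_n/T_n\to1,\qquad |p_n-x|=O(e^{-\varepsilon T_n})\quad\text{for some }\varepsilon>0. \tag{10}$$
In particular, such a passage exists at every $x\in\Omega\cap\mathcal O$.

By (L), $W_{b_1}$ has a Euclidean norm for which $\ell(z)=|P_{b_1}z|$ satisfies $\ell(\Psi_sz)=e^{-b_1s}\ell(z)$. Let $P$ be the spectral projection onto $E'$. Define
$$\Pi(z)=\Psi_{(\log\ell(z))/b_1}Pz\quad\text{when }\ell(z)>0,\qquad g=\Pi\circ h .$$
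Both maps are constant on orbits.

Define $\ell_A$ in the same way for $A$, and put
$$\Sigma=\Omega\cap\{\ell_A=1\},\qquad\Sigma'=h(\Omega)\cap\{\ell=1\}.$$
Then $g$ restricts to a homeomorphism $\Sigma\to\Sigma'$. Its inverse is given by the same construction applied to $h^{-1}$.

**Lemma 6.** Suppose $b=\beta a>b_1$. Then $\Omega+V_{\ge a}=\Omega$. Moreover, for every passage at $x$ satisfying (10), the map $f(w)=g(x+w)-g(x)$ is injective on $V_{\ge a}$ and satisfies (3).

*Proof.* Note that $a>a_1$, since $b_1\ge\beta a_1$.

*Translation invariance of $\Omega$.* Lemma 5(a) with $i=1$, together with (10), shows that
$$P_{b_1}g(x+w)=P_{b_1}g(x)\qquad(x,x+w\in\Omega,\ w\in V_{\ge a}).$$
This holds first for $x\in\mathcal O$, and then in general by flow invariance.

Suppose that $x\in\Omega$, $w\in V_{\ge a}$ and $x+w\notin\Omega$. Then $\ell(h(x+w))=0$. For small nonzero $u\in W_{b_1}$, the points $x^\pm=h^{-1}(h(x+w)\pm u)$ and $x^\pm-w$ lie in $\Omega$. The vectors $P_{b_1}g(x^\pm)$ are opposite unit vectors. But they equal $P_{b_1}g(x^\pm-w)$, so both tend to $P_{b_1}g(x)$ as $u\to0$. This contradiction proves $\Omega+V_{\ge a}=\Omega$.

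The set $x+V_{\ge a}$ lies in a positive level set of $\ell_A$, so it meets each orbit at most once. Hence $f$ is injective.

*Replacing $x$ by $p_n$.* Let $w_n$ have polynomial growth. Put $m_n=\sqrt{T_n}$ and $x_n=\Phi_{m_n}(x+w_n)$, so that $x_n\to0$. The set $E\setminus\Omega$ is invariant under the flow and under translation by $V_{\ge a}$. It contains $h^{-1}(h(x_n)-P_{b_1}h(x_n))$. For large $n$, therefore,
$$e^{-Cm_n}\le\operatorname{dist}(x_n,E\setminus\Omega)\le C\ell(h(x_n))^\gamma .$$
By (10), the distance from $h(\Phi_{m_n}(p_n+w_n))$ to $h(x_n)$ is exponentially small in $T_n$. Also, $\|D\Pi(z)\|\le C\ell(z)^{-C}$ for small $z$. Since $g$ is constant on orbits, it follows that $g(p_n+w_n)$ is defined for large $n$, and that for some $\varepsilon'>0$,
$$g(p_n+w_n)=g(x+w_n)+O(e^{-\varepsilon'T_n}). \tag{11}$$

*The estimate at time $T_n$.* Put $z_n=h(\Phi_{T_n}(p_n+w_n))$, and define $z_n'$ in the same way from $w_n'$. Since $b>b_1$, Hölder continuity and (10) give
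$$e^{b_1S_n}Pz_n=e^{b_1S_n}\Psi_{S_n}Ph(p_n)+o(1),$$
and the same holds for $z_n'$. These points are bounded because $W_{b_1}$ is semisimple, and their $\ell$-values tend to $\ell(h(x))>0$. So they eventually lie in a compact set on which $\Pi$ is Lipschitz.

Using the identity $\Psi_s\Pi(z)=e^{-b_1s}\Pi(e^{b_1s}Pz)$, we obtain
$$|\Psi_{S_n}(g(p_n+w_n)-g(p_n+w_n'))|\lesssim|z_n-z_n'|\lesssim|\Phi_{T_n}(w_n-w_n')|^\beta .$$
Together with (11) and (2), this proves (3). ∎

We now show that $S_n-n$ in (8) is bounded, for every choice of $x,y$. After reversing time if necessary, $\mathcal C^+$ contains a stable index, so $b_i=\beta a_i$ for some $i$.

If $b_i=b_1$, then (L) and Lemma 5(b) show that $S_n-n$ is bounded below. If $b_i>b_1$, suppose that $S_n-n\to-\infty$ along a subsequence. Lemmas 6 and 2 then give a continuous injection $V_{\ge a_i}\to W_{>b_i}$, contradicting (6). Thus $S_n-n$ is bounded below in both cases. Swapping, and using $\mathcal C^-\ne\emptyset$, shows that it is also bounded above.

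Lemmas 6 and 2 now give (4) for $f(w)=g(x+w)-g(x)$ whenever $\beta a>b_1$ and $x\in\Omega\cap\mathcal O$. By flow invariance, this holds for all $x\in\Omega$. The swapped statement holds for $g^{-1}$.

Semisimple spaces satisfy (J) trivially, so let $V_a$ be non-semisimple. By (L), we have $a>a_1$, and also $\beta a>b_1$ if $r^+(V_a)>0$. Hence both hypotheses of Lemma 3 hold, and $V_a$ satisfies (J). Swapping and reversing time cover all other Lyapunov spaces. This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

With $\gamma=\beta$, the pair $(A,\alpha B)$ satisfies (E) only for $\alpha=1$. The single Lyapunov space of $A$ then has $r^-=2>1=\dim\ker N$, where $N=A+I$. By Theorem 2(a), there is no $(\beta,\beta)$-Hölder flow equivalence.

We construct a homeomorphism $H=(p,q,r)$ of $\mathbb R^3$, independent of $\beta$, that fixes $0$ and maps the other $\Phi$-orbits onto open rays from $0$. Near $0$ it will have three properties:

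1. $H$ and $H^{-1}$ are $\theta$-Hölder for some $\theta\in(0,1)$.
2. The function $r$ is Lipschitz.
3. $H^{-1}$ is Lipschitz in $(p,q)$, uniformly in $r$.

Write $u^{\langle s\rangle}=\operatorname{sgn}(u)|u|^s$. For $\beta\le\theta$, the map
$$h=\big(p^{\langle1/\beta\rangle},\ q^{\langle1/\beta\rangle},\ r^{\langle\beta\rangle}\big)$$
is then a $(\beta,\beta)$-Hölder equivalence, as required.

**Definition of $H$.** Since $\langle Ax,x\rangle<0$ for $x\ne0$, each $x\ne0$ has a unique representation
$$x=\Phi_t\omega=e^{-t}\big(\omega_1+t\omega_2+t^2\omega_3/2,\ \omega_2+t\omega_3,\ \omega_3\big),\qquad|\omega|=1 .$$
For $\omega_3\ne0$, put
$$\zeta=(v,z)=(\omega_1,\omega_2)/\omega_3,\qquad D=(1+v^2+z^4)^{1/4},\qquad c=z+\log|\omega_3| .$$
Then $D\le|\omega_3|^{-1}=(1+|\zeta|^2)^{1/2}\lesssim D^2$ and $|c|\lesssim D$. For $t\ge1$, define
$$\psi=\frac{t^4}{t^4+D^4}\exp\frac{2ct}{t^2+D^2},\qquad\sigma=D^4\psi,\qquad\kappa(\omega)=(\omega_1,\omega_2,\omega_3D^{-4}).$$
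On the equator $\omega_3=0$, extend these continuously by $\sigma=t^4$ and $\kappa(\omega)=\omega$. We have $\psi\lesssim1$ and $\sigma\asymp\min(t,D)^4$.

Put $m=t+D$. Regarding $t,D,c$ as independent variables and differentiating gives
$$|\partial_t\log\psi|\lesssim\frac D{tm},\qquad|\partial_D\log\psi|\lesssim\frac D{m^2},\qquad\partial_c\log\psi=\frac{2t}{t^2+D^2}, \tag{12}$$
$$|\partial_D\log\sigma|+|\partial_c\log\sigma|\lesssim t/D^2\qquad\text{if }D\ge t. \tag{13}$$
Choose $t_0\ge1$ such that $|\partial_t\log\sigma|\le\frac12$ for $t\ge t_0$. For $t<t_0$, redefine $\sigma(t,\omega)=\sigma(t_0,\omega)$. Set
$$H(\Phi_t\omega)=e^{-t}\sigma(t,\omega)\,\kappa(\omega),\qquad H(0)=0 .$$

The continuous map $\kappa/|\kappa|$ fixes the equator. On each open hemisphere it is $\zeta\mapsto D^4\zeta$, which is a diffeomorphism because $\zeta\cdot\nabla_\zeta D\ge0$. So $\kappa/|\kappa|$ is a homeomorphism of the sphere.

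The function $t\mapsto e^{-t}\sigma$ decreases strictly from $\infty$ to $0$. As $t\to\infty$, both $|x|$ and $|H(x)|$ are $e^{-t+O(\log t)}$, uniformly in $\omega$. Hence $H$ is a homeomorphism taking orbits to rays.

**Property 1.** By the Łojasiewicz inequality [8, §2.6], a continuous semialgebraic map on a compact set is Hölder. This applies to $\kappa$ and to the inverse of $\kappa/|\kappa|$. It also applies to $D^{-1}$, $zD^{-2}$ and $|\omega_3|^{-1/2}D^{-2}$, each extended by $0$ on the equator. Since $|\omega_3|^{1/2}\log|\omega_3|$ is Hölder, so is $cD^{-2}$. Therefore, for $t\ge t_0$,
$$\log\sigma=-\log(t^{-4}+D^{-4})+\frac{2t\,cD^{-2}}{1+t^2D^{-2}}$$
is Hölder in $\omega$, with a fixed exponent and a constant polynomial in $t$.

The map $x\mapsto(t,\omega)$ has derivative $O(\|\Phi_{-t}\|)=O(t^2e^t)$. Conversely, if $y=H(x)$, then $\omega$ is a Hölder function of $y/|y|$, and $t$ solves
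$$t-\log\sigma(t,\omega)=\log(|\kappa(\omega)|/|y|).$$
The left side has $t$-derivative at least $\frac12$.

Thus, for $F=H^{\pm1}$, there are $0<\varepsilon<1<L$ such that, for small $x\ne0$,
$$|F(x)|\le|x|^{1/2},\qquad|F(x)-F(x')|\le|x|^{-L}|x-x'|^\varepsilon\quad\text{if }|x-x'|\le|x|/2 .$$
Use the second bound when $|x-x'|\le|x|^{2L/\varepsilon}$, and the first otherwise. This proves Property 1.

The map $H$ is odd and continuous. It therefore suffices to prove Properties 2 and 3 by bounding derivatives in the region $x_3>0$, $t>t_0$. There $H$ is a diffeomorphism, and
$$r=x_3\psi,\qquad(p,q)=rD^4\zeta=x_3\sigma\zeta .$$
Put
$$X_1=x_1/x_3=v+tz+t^2/2,\qquad X_2=x_2/x_3=z+t=c-\log x_3 .$$
Note that $dX_1=dv+z\,dt+t\,dX_2$.

**Property 2.** Take gradients with respect to $x$. Since $x_3e^t=\omega_3\le1/D$, we have
$$x_3|\nabla t|\lesssim t^2/D,\qquad x_3|\nabla X_1|\lesssim m^2,\qquad x_3|\nabla X_2|\lesssim m .$$
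The identities above give
$$x_3|\nabla c|\lesssim m,\qquad x_3|\nabla z|\lesssim m^2/D,\qquad x_3|\nabla v|\lesssim m^2 .$$
As $|\nabla D|\lesssim|\nabla v|/D+|\nabla z|$, we also get $x_3|\nabla D|\lesssim m^2/D$. Now (12) yields $x_3|\nabla\log\psi|\lesssim1$. Hence $|\nabla r|\lesssim\psi\lesssim1$.

**Property 3.** Evaluate all differentials on a tangent vector with $dr=0$. Normalize it so that
$$\eta:=\frac{d(p,q)}{x_3\sigma}=d\zeta+4\zeta\,\frac{dD}D$$
has length one. We must show that $|dx|\lesssim x_3\sigma$.

Take the scalar product of $\eta$ with $\nabla_\zeta D$. This gradient is bounded and satisfies $\zeta\cdot\nabla_\zeta D\ge0$, so $|dD|\lesssim1$. It follows in turn that
$$|dz|\lesssim1,\qquad|dv|\lesssim D,\qquad|d\zeta|\lesssim\frac1{\omega_3D},\qquad|d\log\omega_3|\lesssim\frac1D,\qquad|dc|\lesssim1 .$$

*Case $D\le t$.* Since $dr=0$, we have $dt-d\log\omega_3=-d\log x_3=d\log\psi$. By (12) and the bound $|\partial_t\log\psi|\le\frac12$, this gives $|dt|\lesssim1$. Using (12) again,
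$$d\log x_3=-2\,dc/t+O(D/t^2).$$
Therefore $dX_2=dc+O(1/t)$ and $dX_1=t\,dc+O(D)$. Since $X_1=t^2/2+O(tD)$, the terms $t\,dc$ cancel in
$$dx_1/x_3=dX_1+X_1\,d\log x_3=O(D).$$
Also, $dx_2/x_3$ and $dx_3/x_3$ are $O(1)$. Thus $|dx|\lesssim x_3D\lesssim x_3\sigma$.

*Case $D\ge t$.* Put $\xi=e^{-t}\omega=(p,q,rD^4)/\sigma$. Then $|\xi|=e^{-t}\lesssim x_3D^2$ and $|\xi|\,|dt|\le|d\xi|$. Moreover,
$$d\xi=x_3\,(\eta,\ 4\,dD/D)-\xi\,d\log\sigma .$$
By (13) and the choice of $t_0$, this gives $|d\xi|\le Cx_3t+\frac12|d\xi|$. Finally, $x=e^{tN}\xi$, so
$$|dx|=|e^{tN}(d\xi+N\xi\,dt)|\lesssim t^2|d\xi|\lesssim x_3t^3\lesssim x_3\sigma .$$
This proves Property 3, and with it Theorem 3. ∎
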